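\documentclass[aip,jmp,amsmath,amssymb,reprint,onecolumn]{revtex4-1}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{hyperref}
\setcitestyle{numbers,square}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Rp}{\mathbb{R}^+}
\newcommand{\Lm}{\Lambda_m}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A short proof of the surface power counting for the $\phi^4_4$ theory on the half-space $\mathbb{R}^+\times\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borji and Kopper split the correlation distributions of the massive $\phi^4_4$ theory on a half-space into a bulk part and a surface part. Their main theorem bounds the surface part, for Robin and Neumann boundary conditions, with a power counting improved by one. We give a short self-contained proof. The surface is treated as an additional leg frozen at the origin, so that one induction, for arbitrary test functions, covers both parts. The heat kernel weight factors enter only after the induction is finished. Two details of the original statement need correction, as we show by one-loop counterexamples. The admitted number of vertices of incidence number two must grow with the number of legs carrying no heat kernel, and the polynomial in the widths of the heat kernels is constant when there is no heat kernel, rather than one. With these corrections we prove the theorem to all orders, with a single tree in place of forests and an arbitrarily small loss in the Gaussian decay.
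\end{abstract}

\maketitle

\section{Introduction}

A boundary produces ultraviolet divergences of its own. For the semi-infinite scalar model they were analysed by Diehl and Dietrich \cite{DD} and, in a related setting, by Symanzik \cite{Sym}. Borji and Kopper \cite{BK1,BK2} studied them to all orders with the flow equations \cite{Pol,KKS}, adapting the position space bounds of Kopper and M\"uller \cite{KM}. In \cite{BK2} the connected amputated Schwinger distributions with $l$ loops and $n$ legs are written as $\cD_{l,n}+\cS_{l,n}$. The bulk part $\cD_{l,n}$ is built from the translation invariant propagator alone, and the surface part $\cS_{l,n}$ is the rest. Theorem 1 of \cite{BK2} bounds $\cS_{l,n}$, folded with $s\le n$ heat kernels, by $(\Lambda+m)^{3-n}$ times polynomial factors and a Gaussian weight factor, uniformly in the ultraviolet cutoff and in the Robin parameter. The exponent $3-n$, in place of the bulk exponent $4-n$, is the reason why $\int_S\phi^2$ and $\int_S\phi\,\partial_n\phi$ suffice as surface counter-terms.

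The purpose of this paper is to simplify the proof of that theorem. The argument of \cite{BK2}, which is the only one we know, carries the heat kernels and the weight factors through the induction. It therefore needs reduction and fusion inequalities for integrated forests, a separate treatment of inserted powers of $z$, and five further lemmas for the Taylor expansion. It also relies on a bulk estimate whose proof is referred to \cite{BK1}. We avoid these steps in the following way.
\begin{itemize}
\item A bulk distribution has a root, its first leg. We give a surface distribution the root $0$, so that it behaves like a bulk distribution with $n+1$ legs. This accounts for the exponent $4-(n+1)$ and lets us estimate all terms of both flow equations at once.
\item The induction is stated for arbitrary test functions, in a weighted supremum seminorm. The weight is given by the least cost of a tree joining the legs. The terms of the flow equations erase legs or join two trees by a line, and the effect on the cost is immediate.
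\item The cost does not increase when a tree is contracted towards its root. Taylor remainders are therefore controlled by the ordinary Taylor formula.
\end{itemize}

The statement printed in \cite{BK2} cannot be proved verbatim. Its weight factor admits $3l-2+s/2$ vertices of incidence number two, whatever the value of $n$. We show that the resulting bound is false for $l=s=1$ and $n\ge6$. We prove it for all $l,n,s$ with the number $l+(n-s)/2$. This gives the printed bound for $s=0$, for $s=n$, and for $l\ge1$ and $n\le 2s+4l-4$; in particular it gives it for all two-point distributions. The second correction is minor: a polynomial said in \cite{BK2} to be constant for $s=1$ is constant for $s=0$, and cannot be taken constant for $s=1$.

Our tools have precedents. The order of the induction and the mixed boundary conditions are standard \cite{Pol,KKS}. Rooted kernels and their Taylor expansion appear in \cite{KM,BK1} and in the work of Duch \cite{Duch}. Norms dual to scale dependent norms on test functions, combined with Taylor subtraction, are used systematically by Brydges and Slade \cite{BS}. Tree distance weights and the gain of one dimension for edge terms occur in the work of Antinucci, Giuliani and Greenblatt \cite{AGG} on Ising models. The closest recent work is that of Borji \cite{Bor}. It studies the theory on $\mathbb{R}^4$ and its truncations to a half-space by means of seminorms on distributions and a calculus of generalized tree amplitudes, without a reflected propagator. It also points out an incompatibility between the trees of \cite{KM} and the order of the induction.

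Sections \ref{sec:prop} and \ref{sec:FE} fix the propagators, the flow equations and the boundary conditions. Section \ref{sec:trees} introduces the trees and seminorms and proves three inequalities. The results are stated and proved in Section \ref{sec:res}. The Appendix contains the counterexamples, which are not used in the proof of the theorem.

\section{The heat kernels and the propagators}\label{sec:prop}

Throughout, $\Rp=[0,\infty)$, $m>0$, $0<\Lambda_0<\infty$ and $0\le\Lambda\le\Lambda_0$. We write $\Lm=\Lambda+m$, and $\mu_m=\mu+m$ for a second scale $\mu$. We also set $\int_u=\int_0^\infty du$ and $\int_k=\int_{\mathbb{R}^3}d^3k/(2\pi)^3$. Constants $O(1)$ and the non-negative coefficients of the polynomials $\cP_i,\cQ$ may change from line to line. They may depend on the coupling $\lambda$, on the integer indices and on the parameters $\delta,\theta,\theta'$ used below. They never depend on the scales, the momenta, the positions, the test functions or the Robin parameter $c>0$.

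The Neumann and Robin heat kernels are $p_B+p_{S,\star}$, $\star\in\{N,R\}$, where
\begin{gather*}
p_B(t;u,u')=\frac{e^{-(u-u')^2/2t}}{\sqrt{2\pi t}},\qquad p_{S,N}(t;u,u')=p_B(t;u,-u'),\\
p_{S,R}(t;u,u')=p_B(t;u,-u')-2\int_0^\infty d\xi\;e^{-\xi}\,p_B\Big(t;u,-u'-\frac{\xi}{c}\Big).
\end{gather*}
We fix $\star$ and drop it from the notation, together with $\Lambda_0$. An index $\sigma$ takes the value $0$ for bulk objects and $1$ for surface objects. With $p^{(0)}=p_B$ and $p^{(1)}=p_{S,\star}$, the two parts of the regularized propagator and their $\Lambda$-derivatives are
\[
C^\Lambda_\sigma(k;u,u')=\int_{\Lambda_0^{-2}}^{\Lambda^{-2}}dt\;e^{-t(k^2+m^2)}p^{(\sigma)}(t;u,u'),\qquad
\dot C^\Lambda_\sigma(k;u,u')=-\frac{2}{\Lambda^3}\,e^{-\frac{k^2+m^2}{\Lambda^2}}p^{(\sigma)}(\Lambda^{-2};u,u').
\]
The \emph{cost} of a line of length $|x|$ is
\begin{equation}\label{eps}
\eps_\Lambda(x)=\frac12\min_{\Lambda\le\mu\le\Lambda_0,\ \mu>0}\Big(\mu^2x^2+\frac{m^2}{\mu^2}\Big).
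\end{equation}
It is non-decreasing in $|x|$ and in $\Lambda$, and $\eps_\Lambda(0)=m^2/2\Lambda_0^2$ does not depend on $\Lambda$. Since $\eps_\Lambda(x)\ge m|x|$ and $\eps_\Lambda(x)\ge\Lambda|x|-\frac12$, we have
\begin{equation}\label{lin}
\Lm|x|\le 2\eps_\Lambda(x)+1 .
\end{equation}

\begin{lemma}[Propagator]\label{lem:C}
Let $E_\sigma(u,u')=\eps_\Lambda(u-u')+\sigma\,\eps_\Lambda(\min(u,u'))$. For $0<\theta<1$, $\Lambda>0$ and $u,u'\in\Rp$,
\[
\big|\partial_k^w\partial_u^j\partial_{u'}^{j'}\dot C^\Lambda_\sigma(k;u,u')\big|\le O(1)\,\Lm^{-2-|w|+j+j'}\,e^{-k^2/2\Lambda^2}\,e^{-\theta E_\sigma(u,u')} .
\]
\end{lemma}

\begin{proof}
Let $x=|u-u'|$ if $\sigma=0$ and $x=u+u'$ if $\sigma=1$. Differentiating the Gaussians bounds the left side by
\[
O(1)\,\Lambda^{-2-|w|+j+j'}\,e^{-k^2/2\Lambda^2}\,e^{-m^2/\Lambda^2-\theta\Lambda^2x^2/2}.
\]
This is uniform in $c$, because $x+\xi/c\ge x$ and $\int_0^\infty e^{-\xi}d\xi=1$. The factor $e^{-(1-\theta)m^2/\Lambda^2}$ allows us to replace the power of $\Lambda$ by the same power of $\Lm$. Finally $m^2/\Lambda^2+\Lambda^2x^2/2\ge E_\sigma$, as one sees by taking $\mu=\Lambda$ in (\ref{eps}) and using $(u+u')^2\ge(u-u')^2+\min(u,u')^2$.
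\end{proof}

\section{The bulk and surface correlation distributions}\label{sec:FE}

\subsection{The flow equations}

We write $\cK^\Lambda_{0;l,n}=\cD^\Lambda_{l,n}$ and $\cK^\Lambda_{1;l,n}=\cS^\Lambda_{l,n}$. The arguments are $Z=((z_1,p_1),\dots,(z_n,p_n))$ with $z_i\in\Rp$, $p_i\in\mathbb{R}^3$ and $\sum_ip_i=0$. Derivatives $\partial^w$ act on $n-1$ independent momenta, and $\|\vec p\|=\max_i|p_i|$. The distributions vanish unless $l\ge0$, $n\ge2$ is even, and
\[
N=N(l,n):=l+\frac n2-1\ge1 .
\]
The number $N$ is the order in $\lambda$. With $\vee$ denoting the maximum, the bulk and surface flow equations (FEs) of \cite{BK2} are the cases $\sigma=0$ and $\sigma=1$ of
\begin{multline}\label{FE}
\partial_\Lambda\cK^\Lambda_{\sigma;l,n}(Z)=\frac12\sum_{\sigma_0\vee\sigma_1=\sigma}\int_{u,u'}\int_k\cK^\Lambda_{\sigma_1;l-1,n+2}\big(Z,(u,k),(u',-k)\big)\,\dot C^\Lambda_{\sigma_0}(k;u,u')\\
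-\sum_{\substack{\sigma_0\vee\sigma_1\vee\sigma_2=\sigma\\ l_1+l_2=l}}\ \sum_{\pi_1,\pi_2}\int_{u,u'}\cK^\Lambda_{\sigma_1;l_1,n_1}\big(Z_{\pi_1},(u,q)\big)\,\dot C^\Lambda_{\sigma_0}(q;u,u')\,\cK^\Lambda_{\sigma_2;l_2,n_2}\big((u',-q),Z_{\pi_2}\big).
\end{multline}
Here $(\pi_1,\pi_2)$ runs over the partitions of $\{1,\dots,n\}$ with $1\in\pi_1$, while $n_i=|\pi_i|+1$ and $q=-\sum_{i\in\pi_1}p_i$. We call the distributions $\cK$ in a term its \emph{factors}. Note that
\begin{equation}\label{add}
N(l-1,n+2)=N(l,n)=N(l_1,n_1)+N(l_2,n_2).
\end{equation}
We order the pairs $(l,n)$ by increasing $N$ and, for equal $N$, by increasing $l$. All factors on the right of (\ref{FE}) then precede $(l,n)$.

\subsection{Test functions and boundary conditions}

For $\sigma=0$ the \emph{root} is $\rho=z_1$ and the \emph{free variables} are $z_2,\dots,z_n$. For $\sigma=1$ the root is $\rho=0$ and all of $z_1,\dots,z_n$ are free. We also write $\rho$ for the point $(\rho,\dots,\rho)$, and $|z-\rho|=\max_i|z_i-\rho|$. A \emph{test function} is a smooth function $f$ of the free variables, polynomially bounded together with each of its derivatives. We denote by $\cK(\vec p;f)$ the distribution folded with $f$. For $\sigma=0$ this is still a function of $z_1$.

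At $\Lambda=\Lambda_0$ the only non-zero distributions are
\begin{equation}\label{bare}
\begin{aligned}
\cD^{\Lambda_0}_{l,4}(\vec p;f)&=g_l(z_1)f(z_1,z_1,z_1), &&l\ge0,\quad g_0=\lambda,\\
\cD^{\Lambda_0}_{l,2}(p;f)&=\big(a_l(z_1)+b_l(z_1)p^2\big)f(z_1)+\tilde d_l(z_1)f'(z_1)+d_l(z_1)f''(z_1), &&l\ge1,\\
\cS^{\Lambda_0}_{l,2}(p;f)&=s_lf(0,0)+e_l\,\partial_2f(0,0)+h_l\,\partial_1f(0,0), &&l\ge1.
\end{aligned}
\end{equation}
For $l\ge1$ the counter-terms are fixed by the following conditions at $\Lambda=0$ and zero momenta:
\begin{equation}\label{ren}
\begin{gathered}
\cD^0_{l,2}\big(0;(z_2-z_1)^j\big)=0\quad(j=0,1,2),\qquad \partial_{p^2}\cD^0_{l,2}(0;1)=0,\qquad\cD^0_{l,4}(0;1)=0,\\
\cS^0_{l,2}(0;1)=\cS^0_{l,2}(0;z_2)=\cS^0_{l,2}(0;z_1)=0 .
\end{gathered}
\end{equation}
These data determine the distributions recursively. One integrates (\ref{FE}) downwards from $\Lambda_0$, and each condition in (\ref{ren}) fixes one counter-term. The estimate (\ref{rhs}) below uses only earlier distributions and shows at each step that the integrals converge. Continuity in the root and smoothness in the momenta pass through the recursion by dominated convergence. Invariance under $O(3)$ passes through as well.

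\begin{remark}\label{rem:sym}
In \cite{BK2} the quadratic term is written as a symmetrized sum, and Bose symmetry is invoked to set $h_l=e_l$. Any solution in that sense solves (\ref{FE}), (\ref{bare}) and (\ref{ren}), so our results apply to it. We neither use nor assert this symmetry, since the bulk conditions single out $z_1$. One can enforce it for the surface part by inserting the symmetrized $\cD_{l,n}$ into the FE for $\sigma=1$. Then $\cS_{l,n}$ is symmetric and $h_l=e_l$. The proof below covers this convention too, because for $\sigma=1$ it does not matter which argument of a bulk factor is its root.
\end{remark}

The \emph{degree} of $\partial^w\cK_{\sigma;l,n}$ is
\[
\omega=4-\sigma-n-|w|\le2 .
\]
For $\omega\ge0$ let $\cT_\omega f=\sum_{|\beta|\le\omega}\partial^\beta f(\rho)(z-\rho)^\beta/\beta!$ be the Taylor polynomial of $f$ at the root, in the free variables. For $(l,n)\ne(0,4)$ we use the boundary conditions only in the form
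\begin{align}
&\partial^w\cK^{\Lambda_0}_{\sigma;l,n}(\vec p;f)=0 &&\text{if }\omega<0,\label{bc1}\\
&\partial^w\cK^{\Lambda_0}_{\sigma;l,n}(0;f-\cT_\omega f)=0,\qquad \partial^w\cK^{0}_{\sigma;l,n}(0;\cT_\omega f)=0 &&\text{if }\omega\ge0.\label{bc2}
\end{align}
These follow from (\ref{bare}), (\ref{ren}) and $O(3)$ invariance. Indeed, for $n=2$ and $p=0$ the first momentum derivatives vanish, and the second ones are multiples of $\partial_{p^2}$.

\section{Trees and weight factors}\label{sec:trees}

\subsection{The surface weight factors}

Let $s\ge1$, $y_1,\dots,y_s\in\mathbb{R}$, $\tau_1,\dots,\tau_s>0$, $\tau=\min_i\tau_i$ and $\delta>0$. As in \cite{BK2}, a \emph{surface tree} $T$ has external vertices $y_1,\dots,y_s,0$ of incidence number one, and $V\ge1$ internal vertices $x_v\in\Rp$ of incidence number at least two. Let $x_{v(i)}$ be the neighbour of $y_i$, and let $v_2(T)$ be the number of vertices of incidence number two. There are $V$ lines $\gamma$ which do not end at any $y_i$. We denote their lengths by $x_\gamma$ and set
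\[
\cF_\delta(T)=\sup_{\Lambda\le\Lambda_\gamma\le\Lambda_0}\int_{(\Rp)^V}dx\;\prod_\gamma p_B\Big(\frac{1+\delta}{\Lambda_\gamma^2};x_\gamma,0\Big)\prod_{i=1}^sp_B\big((1+\delta)\tau_i;x_{v(i)},y_i\big),
\qquad
\cF^\Lambda_{s;\delta}[\nu]=\sum_{T:\ v_2(T)\le\nu}\cF_\delta(T).
\]
The weight factor $\cF^{\Lambda,0}_{s,l;\delta}$ of \cite{BK2} is obtained from this by taking $\nu=\nu_{l,s}$, where
\[
\nu_{l,s}=3l-2+\frac s2\quad(l\ge1),\qquad\nu_{0,s}=0,
\]
and making two modifications. For $s\ge2$ one adds the non-negative weights of forests with several components. For $s=1$ one replaces $\tau_1$ by $2\tau_1$. For $s=0$ both weight factors are defined to be $1$. Since $p_B(t;\cdot,\cdot)\le\sqrt2\,p_B(2t;\cdot,\cdot)$, in all cases
\begin{equation}\label{compare}
\cF^\Lambda_{s;\delta}[\nu_{l,s}]\le\sqrt2\;\cF^{\Lambda,0}_{s,l;\delta}.
\end{equation}

\subsection{Skeletons and seminorms}

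\begin{definition}
An $(l,n)$-\emph{skeleton over} $z\in(\Rp)^n$ is a tree with $N(l,n)$ vertices, placed at points $x_v\in\Rp$ which need not be distinct, together with $n$ labelled legs. Leg $i$ is attached to a vertex placed at $z_i$, and at most four lines and legs in total meet at each vertex. The cost of the skeleton is
\[
\sum_{\text{lines }vv'}\eps_\Lambda(x_v-x_{v'})+\sigma\,\eps_\Lambda\big(\min_vx_v\big).
\]
Let $A_\Lambda(z)=A^{\sigma;l,n}_\Lambda(z)$ be the infimum of these costs, with $A_\Lambda(z)=\infty$ if there is no skeleton over $z$. For $0<\theta<1$ we put
\[
\|f\|_{\Lambda,\theta}=\max_\alpha\ \sup_z\ \Lm^{-|\alpha|}\,|\partial^\alpha f(z)|\,e^{-\theta A_\Lambda(z)} .
\]
The root is kept fixed, the supremum is over the free variables, and $\alpha$ contains at most three derivatives in each free variable.
\end{definition}

\subsection{Inequalities}

\begin{lemma}[Cost]\label{lem:A}
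\leavevmode
\begin{itemize}
\item[(a)] We have $\Lm|z-\rho|\le2A_\Lambda(z)+N$. Hence $(1+\Lm|z-\rho|)^je^{-(\theta'-\theta)A_\Lambda(z)}\le O(1)$ for $\theta<\theta'$ and $j\ge0$.
\item[(b)] $A_\Lambda(z)$ is non-decreasing in $\Lambda$, and $A_\Lambda(\rho+t(z-\rho))\le A_\Lambda(z)$ for $0\le t\le1$. The value $A_\Lambda(\rho)$ is finite and independent of $\Lambda$.
\item[(c)] For a term on the right of (\ref{FE}), let $E(z,u,u')$ be the sum of $E_{\sigma_0}(u,u')$ and of the functions $A_\Lambda$ of its factors, evaluated at their arguments. Then
\[
A^{\sigma;l,n}_\Lambda(z)\le E,\qquad \Lm|x-\rho|\le2E+N\quad\text{for }x\in\{z_1,\dots,z_n,u,u'\},
\]
where $\rho$ is the root of the left side of (\ref{FE}).
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\sigma=1$, regard the last term of the cost as a line from the lowest vertex to $0$. For both values of $\sigma$, every vertex is then joined to $\rho$ by at most $N$ lines. By (\ref{lin}),
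\begin{equation}\label{path}
\Lm|x_v-\rho|\le2\,(\text{cost})+N\qquad\text{for every vertex }v.
\end{equation}
Apply this to the vertices carrying the legs and take the infimum.

(b) Monotonicity in $\Lambda$ is inherited from $\eps_\Lambda$. The map $x\mapsto\rho+t(x-\rho)$ preserves $\Rp$, fixes the root and lengthens no line. A chain of $N$ vertices has room for $2N+2\ge n$ legs. Placing all its vertices at $\rho$ gives $A_\Lambda(\rho)=(N-1+\sigma)\,m^2/2\Lambda_0^2$.

(c) We may assume $E<\infty$. Choose a skeleton for each factor. In the linear term, erase the legs at $u$ and $u'$. In the quadratic term, join these two legs to form a line. By (\ref{add}) the result is an $(l,n)$-skeleton over $z$, with vertices at $u$ and $u'$. Its cost is at most $E_{\sigma_0}(u,u')$ plus the costs of the chosen skeletons. Indeed, if $\sigma=1$ then some $\sigma_i$ equals $1$ and supplies a term $\eps_\Lambda(x_v)$, which dominates $\eps_\Lambda(\min_vx_v)$. Now use (\ref{path}) and take the infimum over the choices.
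\end{proof}

\begin{lemma}[Taylor expansion]\label{lem:T}
Let $\omega\in\{0,1,2\}$ and $0<\theta<\theta'<1$. Then
\begin{align*}
\|\cT_\omega f\|_{\mu,\theta'}&\le O(1)\,(\Lm/\mu_m)^{\omega}\,\|f\|_{\Lambda,\theta}&&\text{for }0\le\mu\le\Lambda,\\
\|f-\cT_\omega f\|_{\mu,\theta'}&\le O(1)\,(\Lm/\mu_m)^{\omega+1}\,\|f\|_{\Lambda,\theta}&&\text{for }\Lambda\le\mu\le\Lambda_0.
\end{align*}
\end{lemma}

\begin{proof}
Only points $z$ with $A_\mu(z)<\infty$ matter. Let $\mu\le\Lambda$. By Lemma \ref{lem:A}(b), $A_\Lambda(\rho)=A_\mu(\rho)\le A_\mu(z)$. Hence $|\partial^\beta f(\rho)|\le\Lm^{|\beta|}e^{\theta A_\mu(z)}\|f\|_{\Lambda,\theta}$ for $|\beta|\le\omega$, and
\[
\mu_m^{-|\alpha|}|\partial^\alpha\cT_\omega f(z)|\le O(1)\,(\Lm/\mu_m)^\omega\,(1+\mu_m|z-\rho|)^2\,e^{\theta A_\mu(z)}\|f\|_{\Lambda,\theta}.
\]
Now let $\mu\ge\Lambda$. By Lemma \ref{lem:A}(b), $A_\Lambda\le A_\mu(z)$ on the segment from $\rho$ to $z$. On this segment we therefore have $|\partial^\beta f|\le\Lm^{|\beta|}e^{\theta A_\mu(z)}\|f\|_{\Lambda,\theta}$ for every $\beta$ admitted in the seminorm. If $|\alpha|>\omega$, then $\partial^\alpha\cT_\omega f=0$ and we take $\beta=\alpha$. If $|\alpha|\le\omega$, we apply Taylor's formula to $\partial^\alpha f$, with a remainder involving $|\beta|=\omega+1\le3$. In both cases
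\[
\mu_m^{-|\alpha|}|\partial^\alpha(f-\cT_\omega f)(z)|\le O(1)\,(\Lm/\mu_m)^{\omega+1}\,(1+\mu_m|z-\rho|)^3\,e^{\theta A_\mu(z)}\|f\|_{\Lambda,\theta}.
\]
Multiply the two displayed bounds by $e^{-\theta'A_\mu(z)}$ and use Lemma \ref{lem:A}(a).
\end{proof}

The last inequality is used only once, after the induction.

\begin{lemma}[From skeletons to surface trees]\label{lem:F}
Let $\sigma=1$, $1\le s\le n$ and $(1+\delta)^{-1}<\theta<1$. For all $z\in(\Rp)^n$,
\[
e^{-\theta A_\Lambda(z)}\prod_{i=1}^s\tau_i^{-1/2}e^{-\theta(z_i-y_i)^2/2\tau_i}\le O(1)\Big(1+\frac{\tau^{-1/2}}{\Lm}\Big)^N\,\cF^\Lambda_{s;\delta}\Big[l+\frac{n-s}2\Big].
\]
\end{lemma}

\begin{proof}
It suffices to prove this with $A_\Lambda(z)$ replaced by the cost of any skeleton over $z$. Join its lowest vertex to a new vertex $0$, let leg $i$ end at $y_i$ for $i\le s$, and erase the other legs. The smallest subtree containing $y_1,\dots,y_s,0$ is a surface tree $T$ with $V\le N$ internal vertices. The cost of the skeleton is at least $\sum_\gamma\eps_\Lambda(x_\gamma)$.

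Each internal vertex of $T$ has four places for lines and legs of the skeleton; the line to $0$ takes none of them. Of these $4V$ places, $T$ occupies $2(V-1)+s$. So $2V+2-s\le2l+n-s$ places are vacant. A vertex of incidence number two has at least two vacant places, whence $v_2(T)\le l+(n-s)/2$.

For each line $\gamma$ let $\mu_\gamma$ be a minimizer in (\ref{eps}), and put $\Lambda_\gamma=\min(\mu_\gamma,\Lm)\in[\Lambda,\Lambda_0]$. Since $\Lm/\Lambda_\gamma\le1+m/\mu_\gamma\le O(1)\,e^{\theta m^2/2\mu_\gamma^2}$, we have
\[
e^{-\theta\eps_\Lambda(x_\gamma)}\le O(1)\,\Lm^{-1}\,\Lambda_\gamma\,e^{-\theta\Lambda_\gamma^2x_\gamma^2/2}.
\]
The quantity to be bounded is thus at most $O(1)\Lm^{-V}$ times a product of Gaussians $t^{-1/2}e^{-\theta x^2/2t}$, one for each line of $T$, with $t=\tau_i$ or $t=\Lambda_\gamma^{-2}$. All these $t$ are at least $\Delta^2$, where $\Delta=\min(\tau^{1/2},\Lm^{-1})$. Since $\theta(1+\delta)>1$, we have $(x+\xi)^2\le\theta(1+\delta)x^2+O(1)\xi^2$, and therefore
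\[
t^{-1/2}e^{-\theta x^2/2t}\le O(1)\,p_B\big((1+\delta)t;x+\xi,0\big)\qquad\text{for }|\xi|\le\Delta .
\]
We may consequently move each internal vertex anywhere within $[x_v,x_v+\Delta]\subset\Rp$ and average over these positions. This gives the bound $O(1)(\Lm\Delta)^{-V}\cF_\delta(T)$, which proves the lemma.
\end{proof}

\section{Results and proofs}\label{sec:res}

\begin{theorem}[Boundedness]\label{thm}
Let $\star\in\{R,N\}$ and $0\le\Lambda\le\Lambda_0<\infty$, and adopt (\ref{FE}), (\ref{bare}) and (\ref{ren}). For all $l\ge0$, $n\ge2$, $0\le s\le n$, all multi-indices $w$, all integers $r_1,r_2\ge0$ and every $\delta>0$,
\begin{multline}\label{main}
\Big|\partial^w\cS^\Lambda_{l,n}\Big(\vec p;\ z_1^{r_1}z_2^{r_2}\prod_{i=1}^sp_B(\tau_i;z_i,y_i)\Big)\Big|\\
\le(\Lambda+m)^{3-n-r_1-r_2-|w|}\,\cP_1\Big(\log\frac{\Lambda+m}m\Big)\,\cP_2\Big(\frac{\|\vec p\|}{\Lambda+m}\Big)\,\cQ\Big(\frac{\tau^{-1/2}}{\Lambda+m}\Big)\,\cF^\Lambda_{s;\delta}\Big[l+\frac{n-s}2\Big].
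\end{multline}
The polynomials do not depend on $\vec p$, $\Lambda$, $\Lambda_0$, $y_i$, $\tau_i$ or $c$. For $l=0$ the $\cP_i$ are constants, and for $s=0$ the polynomial $\cQ$ is a constant.

The last factor may be replaced by the weight factor $\cF^{\Lambda,0}_{s,l;\delta}$ of \cite{BK2} if $s=0$, if $s=n$, or if $l\ge1$ and $n\le2s+4l-4$.
\end{theorem}

We deduce the theorem from the following bound, which covers the bulk and the surface together.

\begin{proposition}\label{prop}
For $\sigma\in\{0,1\}$, all $l,n,w$, every $0<\theta<1$ and every test function $f$,
\begin{equation}\label{ind}
\big|\partial^w\cK^\Lambda_{\sigma;l,n}(\vec p;f)\big|\le\Lm^{\,\omega}\;\cP_1\Big(\log\frac{\Lm}m\Big)\,\cP_2\Big(\frac{\|\vec p\|}{\Lm}\Big)\,\|f\|_{\Lambda,\theta},\qquad\omega=4-\sigma-n-|w|.
\end{equation}
For $l=0$ the polynomials are constants.
\end{proposition}

The next proposition, proved in the Appendix, shows that both corrections to the statement of \cite{BK2} are needed.

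\begin{proposition}\label{prop:no}
Let $\star=N$, $\lambda\ne0$, $l=s=1$ and $|w|=r_1=r_2=0$.
\begin{itemize}
\item[(i)] If (\ref{main}) holds with the weight factor $\cF^\Lambda_{1;\delta}[\nu]$, with or without the replacement of $\tau_1$ by $2\tau_1$, then $(1+\delta)\lfloor\nu\rfloor\ge n/2-3/4$. In particular, for even $n\ge6$ it fails with $\cF^{\Lambda,0}_{1,1;\delta}$ for every $\delta\le1$.
\item[(ii)] For $n=2$ the polynomial $\cQ$ cannot be a constant, with any of these weight factors.
\end{itemize}
\end{proposition}

\begin{remark}
For $l\ge1$ we have $l+(n-s)/2\le3l-2+n/2$. So the weight factor of \cite{BK2} becomes valid for all $s\le n$ and $l\ge1$ once $s$ is replaced by $n$ in the condition on $v_2$. For $l=s=1$ and small $\delta$, Proposition \ref{prop:no} shows that the number of vertices admitted in (\ref{main}) cannot be lowered. We do not classify the remaining triples $(l,n,s)$ for which the uncorrected bound happens to hold.
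\end{remark}

\subsection{Proof of Proposition \ref{prop}}

\textit{Outline of the proof.} We use induction on $(l,n)$, in the order fixed after (\ref{add}), and prove the claim for both $\sigma$ and all $w$ and $\theta$ at each step. We first bound the right-hand side of the FEs and then integrate. Throughout the step we fix $\theta<\theta'<1$.

For $(l,n)=(0,4)$ the right side of (\ref{FE}) vanishes. Thus $\cS^\Lambda_{0,4}=0$ and $\cD^\Lambda_{0,4}(\vec p;f)=\lambda f(\rho)$. Since $A^{0;0,4}_\Lambda(\rho)=0$, the bound (\ref{ind}) holds. From now on $(l,n)\ne(0,4)$.

\subsubsection{The right-hand side of the FEs}

We claim that for $0<\Lambda\le\Lambda_0$
\begin{equation}\label{rhs}
\big|\partial_\Lambda\partial^w\cK^\Lambda_{\sigma;l,n}(\vec p;f)\big|\le\Lm^{\,\omega-1}\;\cP_1\Big(\log\frac{\Lm}m\Big)\,\cP_2\Big(\frac{\|\vec p\|}{\Lm}\Big)\,\|f\|_{\Lambda,\theta}.
\end{equation}
Take any term of (\ref{FE}), fold it with $f$, and distribute $\partial^w$ by the product and chain rules. Suppose that $|w_0|$ derivatives fall on the propagator and $|w_i|$ on the $i$-th factor. This factor has $n_i$ legs and degree $\omega_i=4-\sigma_i-n_i-|w_i|$. In both the linear and the quadratic term, $\sum_in_i=n+2$.

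Freeze the roots of the bulk factors and the momentum $k$ of the propagator; in the quadratic term $k=q$. Each remaining variable among $z_1,\dots,z_n,u,u'$ is a free variable of exactly one factor. Apply the induction hypothesis with $\theta'$ to one factor after the other, the test function being $f\,\partial^{w_0}\dot C^\Lambda_{\sigma_0}$. Derivatives in the variables of one factor commute with folding by the other. Hence each variable is differentiated at most three times, and $z_1$ is not differentiated when $\sigma=0$. With Lemma \ref{lem:C}, also used with $\theta'$, we obtain the bound
\begin{equation}\label{frozen}
\Lm^{\sum_i\omega_i-2-|w_0|}\;\cP_1\Big(\log\frac{\Lm}m\Big)\,\cP_2\Big(\frac{\|\vec p\|+|k|}{\Lm}\Big)\,e^{-k^2/2\Lambda^2}\;\sup\Big\{e^{-\theta'E}\max_\alpha\Lm^{-|\alpha|}|\partial^\alpha f(z)|\Big\}.
\end{equation}
Here $E$ is as in Lemma \ref{lem:A}(c), the supremum is over the unfrozen variables, and $\alpha$ ranges as in $\|f\|_{\Lambda,\theta}$.

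The frozen roots must now be integrated, except for $z_1$ when $\sigma=0$. There are at most two such variables $x$. Write $e^{-\theta'E}=e^{-\theta E}e^{-(\theta'-\theta)E}$. By the two inequalities of Lemma \ref{lem:A}(c), the supremum in (\ref{frozen}) is at most
\[
O(1)\,\|f\|_{\Lambda,\theta}\prod_xe^{-(\theta'-\theta)\Lm|x-\rho|/4}.
\]
Each integration over a root therefore yields $O(1)\Lm^{-1}$.

It remains to count powers of $\Lm$. A surface factor contributes $3-n_i-|w_i|$, and so does a bulk factor after integration of its root. The root left unintegrated for $\sigma=0$ adds $1-\sigma$. The propagator contributes $-2-|w_0|$. In the linear term the Gaussian integral over $k$ contributes $3$ and removes $|k|$ from $\cP_2$. In the quadratic term there is a second factor instead, and $|k|\le n\|\vec p\|$. In both cases the total is
\[
6-(n+2)-2-|w|+(1-\sigma)=\omega-1 .
\]
This proves (\ref{rhs}) for every $\theta\in(0,1)$. For $l=0$ only the quadratic term occurs, with $l_1=l_2=0$, so the polynomials are constants.

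\subsubsection{Integration of the FEs}

We omit the indices $\sigma,l,n$. We use the elementary bounds
\begin{equation}\label{elem}
\int_\Lambda^\infty\frac{d\mu}{\mu_m^{j+1}}\,\cP\Big(\log\frac{\mu_m}m\Big)\le\Lm^{-j}\,\tilde\cP\Big(\log\frac{\Lm}m\Big)\quad(j\ge1),\qquad
\int_0^\Lambda\frac{d\mu}{\mu_m}\,\cP\Big(\log\frac{\mu_m}m\Big)\le\tilde\cP\Big(\log\frac{\Lm}m\Big).
\end{equation}
In the first one, $\tilde\cP$ has the same degree as $\cP$.

\emph{Irrelevant terms, $\omega<0$.} By (\ref{bc1}) we can integrate (\ref{rhs}) from $\Lambda_0$ down to $\Lambda$ without a boundary term. For $\mu\ge\Lambda$ we have $\|f\|_{\mu,\theta}\le\|f\|_{\Lambda,\theta}$ and $\|\vec p\|/\mu_m\le\|\vec p\|/\Lm$. So (\ref{ind}) follows from (\ref{elem}) with $j=-\omega$. This covers all remaining cases with $l=0$, and their polynomials stay constant.

\emph{Relevant terms, $\omega\ge0$.} At zero momenta, (\ref{bc2}) gives
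\[
\partial^w\cK^\Lambda(0;f)=\int_0^\Lambda d\mu\;\partial_\mu\partial^w\cK^\mu(0;\cT_\omega f)-\int_\Lambda^{\Lambda_0}d\mu\;\partial_\mu\partial^w\cK^\mu(0;f-\cT_\omega f).
\]
Insert (\ref{rhs}) with $\theta'$, and then Lemma \ref{lem:T}. This yields
\[
|\partial^w\cK^\Lambda(0;f)|\le\bigg\{\Lm^{\,\omega}\int_0^\Lambda\frac{d\mu}{\mu_m}\,\cP_1\Big(\log\frac{\mu_m}m\Big)+\Lm^{\,\omega+1}\int_\Lambda^{\infty}\frac{d\mu}{\mu_m^2}\,\cP_1\Big(\log\frac{\mu_m}m\Big)\bigg\}\,\|f\|_{\Lambda,\theta},
\]
which by (\ref{elem}) is (\ref{ind}) at $\vec p=0$. For general momenta we treat $\omega=0,1,2$ in this order and write
\[
\partial^w\cK^\Lambda(\vec p;f)=\partial^w\cK^\Lambda(0;f)+\int_0^1dt\;\vec p\cdot\big(\nabla\partial^w\cK^\Lambda\big)(t\vec p;f).
\]
The gradient has degree $\omega-1$ and has already been bounded. The additional factor $\|\vec p\|/\Lm$ is absorbed in $\cP_2$. This completes the induction. \qed

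\subsection{Proof of Theorem \ref{thm}}

Choose $(1+\delta)^{-1}<\theta<\theta'<1$. Let $f$ be the test function in (\ref{main}) and $r=r_1+r_2$. For every $\alpha$ admitted in the seminorm, the product rule gives
\[
\Lm^{-|\alpha|}|\partial^\alpha f(z)|\le O(1)\,\Lm^{-r}\,(1+\Lm|z|)^r\,\Big(1+\frac{\tau^{-1/2}}{\Lm}\Big)^{3s}\prod_{i=1}^s\tau_i^{-1/2}e^{-\theta(z_i-y_i)^2/2\tau_i}.
\]
Multiply by $e^{-\theta'A_\Lambda(z)}$, with $\sigma=1$. By Lemma \ref{lem:A}(a), the factor $e^{-(\theta'-\theta)A_\Lambda(z)}$ absorbs $(1+\Lm|z|)^r$. For $s=0$ this gives $\|f\|_{\Lambda,\theta'}\le O(1)\Lm^{-r}$. For $s\ge1$, Lemma \ref{lem:F} gives
\[
\|f\|_{\Lambda,\theta'}\le O(1)\,\Lm^{-r}\,\Big(1+\frac{\tau^{-1/2}}{\Lm}\Big)^{3s+N}\,\cF^\Lambda_{s;\delta}\Big[l+\frac{n-s}2\Big].
\]
Proposition \ref{prop} with $\sigma=1$ now proves (\ref{main}).

For the last assertion, both weight factors equal $1$ when $s=0$. In the other cases listed we have $l+(n-s)/2\le\nu_{l,s}$, and (\ref{compare}) applies. \qed

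\appendix

\section{The one-loop surface distributions for $s=1$}

We prove Proposition \ref{prop:no}. We take $\vec p=0$ and write $y=y_1$ and $N=n/2$. In this Appendix only, the positive constants $\kappa,\kappa'$ may depend on everything except the positions. By (\ref{FE}),
\begin{equation}\label{tad}
\partial_\Lambda\cK^\Lambda_{\sigma;1,2}=\frac\lambda2\,\delta(z_1-z_2)\int_k\dot C^\Lambda_\sigma(k;z_1,z_1).
\end{equation}
Hence $b_1=\tilde d_1=d_1=0$ and $h_1=e_1$. The functions $a_1$ and $g_1$ are bounded, by Proposition \ref{prop}. The one-loop counter-terms are thus symmetric, and for $l\le1$ the solution of (\ref{FE}) is the usual sum of connected amputated Feynman graphs with lines $C_0+C_1$. The surface part collects the graphs which contain a line $C_1$ or a surface counter-term.

(i) Fix $0<\Lambda<\Lambda_0$ and $\tau>0$, and let $y\ge0$. The graphs of $\cS_{1,n}$ without a counter-term have $N$ vertices. They all have the same sign, because $C_0,C_1\ge0$ in the Neumann case. One of them is a chain of $N-1$ lines $C_0$, with leg $1$ at one end and a tadpole $C_1$ at the other. Let $\Lambda_0^{-2}<t<\Lambda^{-2}$. Restricting the integrals defining the propagators to $[t,\Lambda^{-2}]$ gives
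\[
C^\Lambda_0(0;u,u')\ge\kappa\,p_B(t;u,u'),\qquad\int_kC^\Lambda_1(k;u,u)\ge\kappa\,p_B(t/4;u,0).
\]
For two heat kernels with endpoints in $\Rp$, the convolution over $\Rp$ is at least half of that over $\mathbb{R}$, since the integrand is a Gaussian centred in $\Rp$. So the sum of these graphs, folded with $p_B(\tau;z_1,y)$, has modulus at least
\begin{equation}\label{low}
\kappa\,p_B\big(\tau+(N-\tfrac34)t;\,y,0\big).
\end{equation}

The graphs with a counter-term are trees with at most $N-1$ lines. We bound their lines by
\[
C^\Lambda_0(0;u,u')\le\kappa'p_B(\Lambda^{-2};u,u'),\qquad C^\Lambda_1(0;u,u')\le\kappa'p_B(\Lambda^{-2};u,0)\,p_B(\Lambda^{-2};u',0).
\]
A derivative coming from the surface counter-term is absorbed by an arbitrarily small increase of the variances. After these replacements every vertex is connected to $0$, and leg $1$ is connected to $0$ by at most $N-1$ kernels. The vertices off this path integrate to constants. These graphs are therefore bounded by $\kappa'e^{-y^2/2\beta}$ for any $\beta>\tau+(N-1)\Lambda^{-2}$. For $t$ close to $\Lambda^{-2}$ they are negligible against (\ref{low}) as $y\to\infty$. Thus (\ref{low}) is a lower bound for the left side of (\ref{main}) when $y$ is large.

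On the other hand, a surface tree with $s=1$ is a chain with $V=v_2\le\lfloor\nu\rfloor$. Extending its integrals to $\mathbb{R}$ bounds either version of the weight factor by
\[
\kappa'\exp\bigg(-\frac{y^2}{2(1+\delta)\big(2\tau+\lfloor\nu\rfloor\Lambda^{-2}\big)}\bigg).
\]
Comparison as $y\to\infty$ forces $\tau+(N-\frac34)t\le(1+\delta)(2\tau+\lfloor\nu\rfloor\Lambda^{-2})$. Letting $t\to\Lambda^{-2}$ and $\tau\to0$ gives the stated inequality. Since $\lfloor\nu_{1,1}\rfloor=1$, the weight factor of \cite{BK2} would require $1+\delta\ge9/4$ for $n\ge6$.

(ii) Take $n=2$, $\Lambda=\Lambda_0$ and $y=0$. By (\ref{bare}), the left side of (\ref{main}) equals $|s_1|(2\pi\tau)^{-1/2}$. By (\ref{ren}) and (\ref{tad}),
\[
s_1=\frac\lambda2\int_0^{\Lambda_0}d\mu\int_u\int_k\dot C^\mu_1(k;u,u)\ne0 .
\]
The weight of each chain is at most $\Lambda_0$, uniformly in $\tau$. Letting $\tau\to0$ shows that $\cQ$ cannot be a constant. \qed

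\begin{thebibliography}{99}

\bibitem{AGG} G.~Antinucci, A.~Giuliani and R.~L.~Greenblatt, \emph{Energy correlations of non-integrable Ising models: the scaling limit in the cylinder}, arXiv:2006.04458.

\bibitem{Bor} M.~Borji, \emph{Position-space renormalization and half-space truncations in $\phi^4_4$}, arXiv:2606.23650.

\bibitem{BK1} M.~Borji and C.~Kopper, \emph{Perturbative renormalization of $\phi^4_4$ theory on the half space $\mathbb{R}^+\times\mathbb{R}^3$ with flow equations}, arXiv:2204.04326.

\bibitem{BK2} M.~Borji and C.~Kopper, \emph{The surface counter-terms of the $\phi^4_4$ theory on the half space $\mathbb{R}^+\times\mathbb{R}^3$}, arXiv:2305.18862. Our comparisons refer to the arXiv text of 2023.

\bibitem{BS} D.~C.~Brydges and G.~Slade, \emph{A renormalisation group method. II. Approximation by local polynomials}, J. Stat. Phys. \textbf{159}, 461 (2015).

\bibitem{DD} H.~W.~Diehl and S.~Dietrich, \emph{Field-theoretical approach to static critical phenomena in semi-infinite systems}, Z. Phys. B \textbf{42}, 65 (1981).

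\bibitem{Duch} P.~Duch, \emph{Flow equation approach to singular stochastic PDEs}, arXiv:2109.11380.

\bibitem{KKS} G.~Keller, C.~Kopper and M.~Salmhofer, \emph{Perturbative renormalization and effective Lagrangians in $\Phi^4_4$}, Helv. Phys. Acta \textbf{65}, 32 (1992).

\bibitem{KM} C.~Kopper and V.~F.~M\"uller, \emph{Renormalization proof for massive $\varphi^4_4$ theory on Riemannian manifolds}, Commun. Math. Phys. \textbf{275}, 331 (2007), arXiv:math-ph/0609089.

\bibitem{Pol} J.~Polchinski, \emph{Renormalization and effective Lagrangians}, Nucl. Phys. B \textbf{231}, 269 (1984).

\bibitem{Sym} K.~Symanzik, \emph{Schr\"odinger representation and Casimir effect in renormalizable quantum field theory}, Nucl. Phys. B \textbf{190}, 1 (1981).

\end{thebibliography}

\end{document}
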